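# Mixed Weil cohomologies through finite descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Cisinski and Déglise on mixed Weil cohomologies over a perfect field: finiteness, cycle classes, Poincaré duality, comparison, realization of Voevodsky's motives, and tilting. An argument on the degree of a monic polynomial shows that such a cohomology descends along finite quasi-Galois coverings. This one fact provides the transfers and reduces finiteness and tilting to projective varieties. The geometric inputs are the purity and gluing theorems of Morel and Voevodsky, and de Jong's alterations.

## Introduction

A Weil cohomology is classically given together with its cycle classes, its traces and its duality. Cisinski and Déglise [CD1] discovered that, for a theory defined on all smooth varieties, these structures follow from the Künneth formula and a few axioms of Eilenberg–Steenrod type. The aim of this note is to prove their results directly.

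Fix a perfect field $k$ and a field $\mathbf K$ of characteristic zero.

**Definition.** A *mixed Weil theory* is a presheaf $E$ of commutative differential graded $\mathbf K$-algebras on smooth affine $k$-schemes, whose cohomology $H^*$ obeys the following axioms.

- *Dimension and homotopy.* $H^*(\operatorname{Spec}k)$ and $H^*(\mathbf A^1)$ are $\mathbf K$, placed in degree $0$.
- *Stability.* $H^*(\mathbf G_m)$ consists of a line in degree $0$ and a line in degree $1$.
- *Excision.* $E$ takes Nisnevich distinguished squares of smooth affine schemes to homotopy cartesian squares.
- *Künneth formula.* The external product $H^*(X)\otimes H^*(Y)\to H^*(X\times Y)$ is bijective.

No boundedness is assumed. For an arbitrary smooth $X$, we let $H^*(X)$ be the cohomology of the Nisnevich hypercohomology complex $\mathbf R\Gamma(X,E)$. We write $\mathbf K(1)$ for the dual of $H^1(\mathbf G_m)$, and $V(p)=V\otimes\mathbf K(1)^{\otimes p}$. The four main theorems of [CD1] are the following.

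**Theorem 1.** *Let $X$ be a smooth $k$-scheme.*

1. Finiteness. *The total space $H^*(X)$ has finite dimension.*
2. Cycle class map. *There are natural multiplicative maps $H^q(X,\mathbf Q(p))\to H^q(X)(p)$ from motivic cohomology.*
3. Compact support. *There are groups $H^q_c(X)$ with the functorialities of cohomology with compact support, and natural maps $H^q_c(X)\to H^q(X)$, bijective for projective $X$.*
4. Poincaré duality. *If $X$ has pure dimension $d$, there is a natural perfect pairing $H^q_c(X)(p)\otimes H^{2d-q}(X)(d-p)\to\mathbf K$.*

**Theorem 2** (Comparison). *Let $E'$ satisfy the same axioms, the Künneth formula being required only for $Y=\mathbf A^1$ and $Y=\mathbf G_m$. A morphism of presheaves of differential graded algebras $E\to E'$ is a Nisnevich-local quasi-isomorphism exactly when it is nonzero on $H^1(\mathbf G_m)$.*

**Theorem 3** (Realization). *There is a symmetric monoidal triangulated functor $R:DM_{gm}(k)_{\mathbf Q}\to D^b(\mathbf K)$, with values in bounded complexes of finite dimensional spaces, together with canonical isomorphisms*
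$$R(M_{gm}(X)^\vee)\simeq R(M_{gm}(X))^\vee\simeq\mathbf R\Gamma(X,E),\qquad R(M(p))\simeq R(M)(p).$$

Let $\mathcal E$ be the ring spectrum attached to $E$ (see 3.2.1), and $D_{\mathbf A^1}(k,\mathcal E)$ the homotopy category of its modules.

**Theorem 4** (Tilting). *The functor $\mathbf R\mathrm{Hom}_{\mathcal E}(\mathcal E,-):D_{\mathbf A^1}(k,\mathcal E)\to D(\mathbf K)$ is a symmetric monoidal triangulated equivalence.*

The original proof reaches motives through algebraic $K$-theory. It uses Riou's classification of operations, the motivic spectral sequence, the cellularity of the $K$-theory spectrum, and the theorem of Röndigs and Østvær on modules over motivic cohomology.

The shortest later treatment we know is Ayoub's [Ay3, §1]. It includes étale hyperdescent among the axioms, and it takes as input the rigidity of the stable motivic category, which rests on Atiyah duality and alterations. Its realization is defined on étale motives without transfers. To recover the statements above, one must add étale descent and the comparison of motives with and without transfers ([CD2, §16]; see also [Ay2, Annexe B] and [Ve]).

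Our proof uses none of these results, nor the six operations. We study the $E$-modules $N$ which satisfy the Künneth formula against $\mathbf G_m$, and prove two facts about them.

- For $X$ smooth and projective, the Künneth components of the diagonal generate $H^*(X,N)$ over the cohomology of the point (1.4.1).
- For a finite quasi-Galois covering $Y\to X$ with group $G$, one has $H^*(X,N)=H^*(Y,N)^G$ (2.2.3).

With alterations, these give finiteness, comparison and tilting in one induction. The second also makes $E$ quasi-isomorphic to a presheaf with transfers. The realization of a complex of correspondences is then the dual of a total complex.

Several ideas are borrowed.

- The Gysin maps follow Panin–Smirnov [Pa] and Déglise [De].
- The induction by alterations is the usual one, as in [Ri].
- Transfers are obtained from Galois descent as in Suslin–Voevodsky [SV].
- Finite descent is reduced to generic points as in [CD2, §3.3], [Ay2] and [Ve]. The last two are the closest earlier works. They assume étale descent and, in characteristic $p$, invariance under Frobenius.
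- Monic polynomials are used by Elmanto and Khan [EK, §2.2] for universal homeomorphisms, through trace maps built with the six operations. See [Kh] for recent descent theorems in that formalism.

What we add is the route. The degree argument is put in a form (2.2.1) which needs no trace map and no spectra. It treats separable and inseparable coverings together, independently of any duality.

Section 1 treats projective schemes over any base. Section 2 proves descent and constructs transfers. Section 3 deduces the four theorems, and ends with their analogues over a regular base.

## 1. Modules over a mixed Weil theory

Base schemes are noetherian of finite dimension. Except in 2.3, schemes over a base are separated and of finite type.

### 1.1. $\mathbf A^1$-invariant cohomology

**1.1.1.** Consider the derived $\infty$-category of Nisnevich sheaves of $\mathbf K$-vector spaces on smooth $S$-schemes. Let $\mathcal D(S)$ be the full subcategory of complexes with $\mathbf A^1$-invariant hypercohomology, and $L$ the localization functor onto it. It is symmetric monoidal and closed under direct sums. We write $\mathbf K[X]$ for the sheaf generated by a smooth $X$, and for its image under $L$. The groups $H^*(X,N)$ and $H^*_Z(X,N)$ are hypercohomology, without and with support.

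A morphism $f:S'\to S$ gives a monoidal functor $f^*:N\mapsto N_{S'}$, with right adjoint $(f_*M)(T)=M(T\times_SS')$. If $f$ is smooth, $f^*$ is restriction and has a left adjoint $f_\sharp$.

**1.1.2.** We shall use three theorems.

*Purity* [MV, §3, 2.23 and 2.24]. Let $Z\subset X$ be a closed immersion of smooth $S$-schemes with normal bundle $\nu$. The deformation space $D(X,Z)$ is smooth over $\mathbf A^1_S$, maps to $X$, and contains $Z\times\mathbf A^1$. Its fibres at $0$ and $1$ are $\nu$ and $X$. For $N\in\mathcal D(S)$, both restrictions
$$H^*_Z(\nu,N)\longleftarrow H^*_{Z\times\mathbf A^1}(D(X,Z),N)\longrightarrow H^*_Z(X,N)$$
are bijective.

*Gluing* [MV, §3, 2.21]; for the linear form see [Ay1, §4.5.3] or [CD2, §6.2]. Let $i$ be a closed immersion into $S$ with open complement $j$. Then $i^*i_*\simeq1$, and every $N\in\mathcal D(S)$ lies in an exact triangle $j_\sharp j^*N\to N\to i_*i^*N$.

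*Alterations* [dJ, 4.1]. Every integral $k$-scheme receives a proper, surjective, generically finite morphism from an open subscheme of a connected smooth projective $k$-scheme.

**1.1.3.** Let $E$ be a mixed Weil theory. The Künneth formula for $\emptyset\times\mathbf G_m$ forces $E(\emptyset)$ to be acyclic. By excision and the affine Brown–Gersten theorem [AHW, §§2.3, 3.2, 3.3], $E(X)$ then computes Nisnevich hypercohomology for affine $X$. Mayer–Vietoris extends the Künneth formula to all smooth schemes. In particular $E$ is a commutative algebra in $\mathcal D(k)$.

In the rest of this section, $S$ is any base, and $E$ is a commutative algebra in $\mathcal D(S)$ satisfying the dimension, stability and Künneth axioms. Schemes are smooth over $S$, and are taken of pure dimension when degrees are mentioned.

### 1.2. Stable modules and Thom classes

**1.2.1.** Choose a generator $u$ of $H^1(\mathbf G_m)$, and let $c\in H^2_0(\mathbf A^1)$ be its boundary. An $E$-module $N$ is *stable* if, for every smooth $X$, the external product with $c$ is a bijection
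$$H^q(X,N)\longrightarrow H^{q+2}_{X\times0}(X\times\mathbf A^1,N).$$
Equivalently, $H^*(X,N)\otimes H^*(\mathbf G_m)\to H^*(X\times\mathbf G_m,N)$ is bijective. The module $E$ is stable, and so are sums and cones of stable modules. By the five lemma and iteration, $c^r$ induces bijections $H^q_W(X,N)\to H^{q+2r}_{W\times0}(X\times\mathbf A^r,N)$ for every closed $W\subset X$.

Let $\mathrm{Gr}(r,n)$ be the Grassmannian of rank $r$ quotients of $\mathcal O^n$, based at the projection onto the first $r$ coordinates.

**Lemma 1.2.2.** *Let $B$ be a product of Grassmannians, of dimension $m$, with base point $b$ and zero-dimensional Schubert cell $e$. Let $V$ be a sum of tautological bundles on $B$, of rank $r\geq0$.*

(a) *$H^*_B(V)$ is finite dimensional, and the restriction $H^{2r}_B(V)\to H^{2r}_0(V_b)=\mathbf Kc^r$ is bijective. In particular $H^0(B)=\mathbf K$.*

(b) *The map $H^{2m}_e(B)\to H^{2m}(B)$ is bijective.*

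(c) *For $N$ stable, $H^*(B)\otimes H^*(Y,N)\to H^*(B\times Y,N)$ is bijective.*

*Proof.* Filter $B$ by open subsets, adding the Schubert cells one at a time in order of increasing codimension. A cell of codimension $s$ is a coordinate subspace of a standard affine chart, over which $V$ is trivial. By excision and 1.2.1, the analogue of (c) holds with support in each cell, and (c) follows.

Likewise, each cell contributes to $H^*_B(V)$ one line, in degree $2(r+s)$. These degrees are even, so all boundary maps vanish. This gives (a) and (b). ∎

**Proposition 1.2.3.** *There are classes $\mathrm{th}(V)\in H^{2r}_X(V)$, for vector bundles $V$ of rank $r$ on $X$, which commute with pullback and satisfy*
$$\mathrm{th}(\mathcal O^r)=c^r,\qquad\mathrm{th}(V'\oplus V'')=\mathrm{th}(V')\cdot\mathrm{th}(V'').$$

*Proof.* We allow $X$ to be the union of an increasing sequence of smooth schemes, $\mathbf K[X]$ being the colimit. The bijection of 1.2.2(a) persists for products of the spaces $\mathrm{Gr}_r=\bigcup_n\mathrm{Gr}(r,n)$, since $\lim^1$ vanishes on finite dimensional spaces. Let $\theta$ be the class on the tautological bundle of $\mathrm{Gr}_r$ which restricts to $c^r$.

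Let $\pi:W(V)\to X$ be the union over $n$ of the spaces of surjections $\mathcal O^n\to V$. When $V$ is trivial, the inclusion of stage $n$ into stage $n+r$ is fibrewise homotopic to a constant map, through $\alpha\mapsto((1-t)\alpha,\ t\cdot\mathrm{id})$. By Mayer–Vietoris, $\mathbf K[W(V)]\to\mathbf K[X]$ is therefore invertible in $\mathcal D(S)$ for every $V$, and remains so after base change.

Let $\gamma:W(V)\to\mathrm{Gr}_r$ be the evident map, and define $\mathrm{th}(V)$ by $\pi^*\mathrm{th}(V)=\gamma^*\theta$. This is natural. For $V=\mathcal O^r$, the section of $\pi$ given by the identity shows that $\mathrm{th}(V)=c^r$.

The product formula may be checked on $W(V')\times_XW(V'')$, hence for the tautological bundles on $\mathrm{Gr}_{r'}\times\mathrm{Gr}_{r''}$. There it holds because it holds on the base fibre. ∎

### 1.3. Gysin morphisms

From here to the end of the section, $N$ is a stable module.

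**1.3.1.** Let $i:Z\to X$ be a closed immersion of codimension $r$, and let $W\subset Z$ be closed. By the five lemma, purity also holds with support in $W$. Define
$$i_*:H^q_W(Z,N)\xrightarrow{\ \mathrm{th}(\nu)\ }H^{q+2r}_W(\nu,N)\simeq H^{q+2r}_W(X,N).$$
This map is bijective, by 1.2.1 and Mayer–Vietoris. We keep the notation $i_*$ after forgetting supports.

The deformation space is functorial, so $i_*$ commutes with transversal base change. It maps to $X$, so we have the projection formula $i_*(i^*x\cdot z)=x\cdot i_*z$, where either factor may have coefficients in $N$ and the other in $E$. Together these give $(i\times1)_*(a\times t)=i_*a\times t$ for $t\in H^*(T)$.

**Lemma 1.3.2.** *For closed immersions $j:Z\to Y$ and $i:Y\to X$, we have $(ij)_*=i_*j_*$ as maps $H^*(Z,N)\to H^*_Z(X,N)$.*

*Proof.* Consider the triple $Z\times\mathbf A^1\subset D(Y,Z)\subset D(X,Z)$. Restriction to its fibre at $0$ or at $1$ is transversal, and is bijective on the source and target in question. So we may replace our triple by the fibre at $0$, a flag of vector bundles $Z\subset V'\subset V$.

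After pullback to the affine bundle of splittings, we may assume $V=V'\oplus V''$. The deformation space of a zero section is a product, so its Gysin map is multiplication by the Thom class. The assertion is now the product formula of 1.2.3. ∎

**1.3.3.** Let $P$ be a product of projective spaces, of dimension $m$. By 1.2.2(b), there is a unique linear form $\mathrm{tr}_P$ on $H^*(P)$, of degree $-2m$, with $\mathrm{tr}_P(e_*1)=1$. By 1.2.2(c), it induces maps
$$\mathrm{tr}_P:H^q(P\times Y,N)\to H^{q-2m}(Y,N).$$
In the variable $Y$, these commute with pullbacks, with products, and with the maps $i_*$. By 1.3.2 we have $\mathrm{tr}_{P'\times P}=\mathrm{tr}_P\,\mathrm{tr}_{P'}$.

For any morphism $v:X\to P$, with graph $(v,1):X\to P\times X$, we claim that
$$\mathrm{tr}_P\circ(v,1)_*=\mathrm{id}.\tag{1}$$
By the projection formula, the left side is multiplication by $\mathrm{tr}_P(v,1)_*1$. The graph is a transversal pullback of the diagonal $\Delta$ of $P$. So this class is $v^*\varepsilon$, where $\varepsilon=\mathrm{tr}_P\Delta_*1$ lies in $H^0(P)=\mathbf K$. Taking $v=e$ gives $\varepsilon=1$.

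**Proposition 1.3.4.** *Let $f:X\to Y$ be projective, so that $(v,f):X\to P\times Y$ is a closed immersion for some $v$. Then $f_*=\mathrm{tr}_P(v,f)_*$ is independent of $v$, and $(gf)_*=g_*f_*$.*

*Proof.* For $w:X\to P'$ we have $(w,v,f)=(1\times(v,f))\circ(w,1)$. Hence
$$\mathrm{tr}_{P'\times P}(w,v,f)_*=\mathrm{tr}_P(v,f)_*\,\mathrm{tr}_{P'}(w,1)_*=\mathrm{tr}_P(v,f)_*$$
by (1). Exchanging $v$ and $w$ proves independence. If $(v',g)$ is a closed immersion, the factorization $(v,v'f,gf)=(1\times(v',g))\circ(v,f)$ proves the second assertion. ∎

Put $r=\dim Y-\dim X$. Replacing $u$ by $\lambda u$ multiplies $f_*$ by $\lambda^r$. Thus $f_*$ is canonical as a map $H^q(X)\to H^{q+2r}(Y)(r)$.

### 1.4. Poincaré duality

For a smooth scheme $X$ of dimension $d$, use the Künneth formula to write the class of the diagonal as a finite sum
$$\Delta_*1=\sum_ix_i\times y_i.$$
If $X$ is projective, write $\int_X$ for the Gysin map of $X\to S$.

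**Proposition 1.4.1.** *If $X$ is projective, every $a\in H^*(X,N)$ satisfies*
$$a=\sum_i\Big(\int_Xa\,x_i\Big)\,y_i.$$
*In particular, $H^*(X,N)$ is a quotient of a finite sum of shifts of $H^*(S,N)$.*

*Proof.* The projection formula gives $\Delta_*a=(a\times1)\cdot\Delta_*1=\sum_i(ax_i)\times y_i$. Choose an embedding $v:X\to P$ and apply $\mathrm{tr}_P(v\times1)_*$ to both sides. The left side becomes $a$, by 1.3.2 and (1). ∎

**Corollary 1.4.2.** *Define $\iota_X:\big(H^{2d-q}(X)(d)\big)^\vee\to H^q(X)$ by $\lambda\mapsto\sum_i\lambda(x_i)y_i$. For a projective morphism $f:X\to Y$, we have $\iota_X(\lambda f_*)=f^*\iota_Y(\lambda)$. If $X$ is projective, $H^*(X)$ is finite dimensional and $\iota_X$ is bijective, with inverse $a\mapsto\int_Xa\cdot(-)$.*

*Proof.* In $H^*(Y\times X)$, both $(f\times1)_*\Delta_{X*}1$ and $(1\times f)^*\Delta_{Y*}1$ equal $(f,1)_*1$. Applying $\lambda\otimes1$ gives the first assertion. For projective $X$, Proposition 1.4.1 gives finiteness and shows that the stated map is a right inverse of $\iota_X$. It is an inverse because the total dimensions agree. ∎

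## 2. Finite descent

We return to the perfect field $k$. In this section, $k$-schemes may be singular.

### 2.1. Direct images by finite morphisms

**Lemma 2.1.1.** *Let $f:Y\to X$ be finite, and let $g:X'\to X$ be a closed immersion followed by a smooth morphism. Denote their base changes by $f'$ and $g'$. Then the exchange map $g^*f_*\to f'_*g'^*$ is invertible on $\mathcal D(Y)$.*

*Proof.* For smooth $g$ this is clear, since $g^*$ is restriction. Suppose $g$ is a closed immersion $i:Z\to X$. Let $j$ and $j'$ be the complementary open immersions into $X$ and $Y$. Applying $i^*f_*$ to the gluing triangle on $Y$ gives an exact triangle
$$i^*f_*j'_\sharp j'^*M\longrightarrow i^*f_*M\longrightarrow f'_*i'^*M.$$
So it suffices to prove $i^*f_*j'_\sharp=0$.

We first check that $f_*$ commutes with $L$. On Nisnevich sheaves, $f_*$ is exact and preserves sums, because a finite scheme over a henselian local scheme is a finite sum of henselian local schemes. It clearly preserves $\mathbf A^1$-invariance.

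It also preserves the kernel of $L$. This localizing subcategory is generated by the sheaves $F=\mathbf K[T\times\mathbf A^1]/\mathbf K[T\times0]$. Multiplication on $\mathbf A^1$ gives a map $F\to F(-\times\mathbf A^1)$ whose values at $0$ and $1$ are zero and the identity. The sheaf $f_*F$ inherits such a homotopy, so $Lf_*F=0$. This proves $f_*L\simeq Lf_*$.

Now $j'_\sharp=Lj'_!$, where $j'_!$ is extension by zero on sheaves. The stalks of $f_*j'_!M$ at points above $Z$ vanish, by the same description of finite schemes. So $f_*j'_!M$ is an extension by zero along $j$. Therefore $f_*j'_\sharp M=Lf_*j'_!M$ lies in the image of $j_\sharp$, which $i^*$ kills. ∎

### 2.2. Quasi-Galois coverings

For a smooth $k$-scheme $X$, stability of an $E_X$-module is defined as in 1.2.1, by testing on smooth $X$-schemes.

**Lemma 2.2.1.** *Let $X$ be smooth over $k$, and let $X'\subset\mathbf A^1_X$ be the zero scheme of a monic polynomial $\varphi$ of degree $m>0$. If $N$ is a stable $E_X$-module and $N_{X'}=0$, then $N=0$.*

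*Proof.* Let $h\in H^2(\mathbf P^1)$ be the image of $c\in H^2_0(\mathbf A^1)=H^2_0(\mathbf P^1)$. For $T$ smooth over $X$, the map
$$H^q(T,N)\to H^{q+2}(T\times\mathbf P^1,N),\qquad a\mapsto a\times h,\tag{2}$$
is injective. Indeed, $N$ is stable, and restriction from $T\times\mathbf P^1$ to $T\times(\mathbf P^1-0)$ is surjective. We show that (2) is also zero.

Put $P=\mathbf P^1_X$ and view $\varphi$ as a morphism $P\to\mathbf P^1$. By the Künneth formula, the group law of $\mathbf G_m$ pulls $u$ back to $u\times1+1\times u$. So $t\mapsto t^m$ multiplies $u$, $c$ and $h$ by $m$. The monic polynomials $(1-s)\varphi+st^m$ form a homotopy from $\varphi$ to $t^m$. Hence $\varphi^*h=mh$.

But $\varphi^*h$ lifts to the class $\varphi^*c\in H^2_{X'}(P)$. In $\mathcal D(P)$, multiplication by it therefore factors as
$$N_P\longrightarrow\mathrm{Cone}(j_\sharp\mathbf 1\to\mathbf 1)\otimes N_P\longrightarrow N_P[2],$$
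where $j$ is the complement of $i:X'\to P$. By gluing, the middle term is $i_*N_{X'}=0$. Since $m$ is invertible in $\mathbf K$, the map (2) vanishes. ∎

**2.2.2.** Let $G$ be a finite group. A *$G$-covering* is a finite surjective morphism $Y\to X$ with an action of $G$ on $Y$ over $X$ which is transitive on every geometric fibre. The notion is preserved by base change and by replacing $Y$ with $Y_{red}$.

The basic example is the normalization of a connected normal scheme in a finite normal extension of its function field, separable or not. Transitivity holds for infinite normal extensions as well [Bou, V, §2, no. 3].

As $\mathbf K$ has characteristic zero, $G$-invariants form a direct summand and commute with all the functors below.

**Theorem 2.2.3.** *Let $N$ be a stable $E$-module over $k$, and $f:Y\to X$ a $G$-covering of $k$-schemes. Then $N_X\to(f_*N_Y)^G$ is invertible.*

*Proof.* Let $C(Y/X)$ be the cone. Its formation commutes with the base changes of 2.1.1. By gluing for $Y_{red}\subset Y$, it does not change when $Y$ is replaced with $Y_{red}$. By gluing on $X$ and noetherian induction, we may assume $X$ reduced, and need only prove that the cone vanishes on some nonempty open subset. So we may take $X$ integral, with function field $F$, and shrink it at will.

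Choose a tower of simple finite extensions $F=F_0\subset\dots\subset F_n$ such that all points of $Y\times_X\operatorname{Spec}F_n$ are $F_n$-rational. After shrinking $X$, it spreads out to a tower of integral schemes
$$X_n\to\dots\to X_0=X,$$
each the zero scheme of a monic polynomial over the next. Put $Y_i=(Y\times_XX_i)_{red}$. These schemes are reduced and finite over $X$, and $k$ is perfect. Shrinking again, we may assume that all the $X_i$ and $Y_i$ are smooth over $k$, and that $Y_n=I\times X_n$ for a finite set $I$.

The $E_{X_i}$-module $C_i=C(Y_i/X_i)$ is stable. Indeed, its value on a smooth $X_i$-scheme $T$ is the cone of
$$\mathbf R\Gamma(T,N)\to\mathbf R\Gamma(T\times_{X_i}Y_i,N)^G,$$
and both schemes are smooth over $k$. The group $G$ acts transitively on $I$, so $C_n=0$. The pullback of $C_i$ to $X_{i+1}$ is $C_{i+1}$. Applying 2.2.1 repeatedly gives $C_0=0$. ∎

**Corollary 2.2.4.** *If $V\to U$ is a finite surjective morphism of connected smooth $k$-schemes, then $H^*(U,N)\to H^*(V,N)$ is injective.*

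*Proof.* The normalization of $U$ in a normal closure of $k(V)$ is a $G$-covering which factors through $V$. ∎

### 2.3. Transfers

**2.3.1.** The assignment $X\mapsto\mathbf R\Gamma(X,E_X)$ is a presheaf of $E_\infty$-algebras on all $k$-schemes of finite type, and it extends $E$. In characteristic zero, any such presheaf is equivalent to a presheaf of commutative differential graded algebras [Lu, 7.1.4.11 and 1.3.4.25]. Choose one and call it $A$.

For an integral $k$-scheme $X$ of finite type, let $X^+$ be its normalization in an algebraic closure of $k(X)$. Let $\mathcal C$ be the category of the schemes $X^+$, with all $k$-morphisms. Define $A$ on $\mathcal C$ by $A(T)=\varinjlim A(Y)$, the colimit running over morphisms from $T$ to separated $k$-schemes $Y$ of finite type. For $T=X^+$, the normalizations of $X$ in finite normal extensions are cofinal.

A smooth $k$-scheme $X$ defines a presheaf $\mathbf Q[X]:T\mapsto\mathbf Q[X(T)]$ on $\mathcal C$. Let $\mathrm{SmCor}$ be the category of smooth $k$-schemes and finite correspondences.

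**Lemma 2.3.2.** *The functor $X\mapsto\mathbf Q[X]$ extends to an additive symmetric monoidal functor on $\mathrm{SmCor}$.*

*Proof.* For an algebraically closed extension $\Omega$ of $k$, a correspondence $\alpha$ from $X$ to $Y$ acts on zero-cycles by a map $\mathbf Q[X(\Omega)]\to\mathbf Q[Y(\Omega)]$. This action respects sums, composition and products. For connected $X$, its value at a geometric generic point determines $\alpha$ [MVW, Lecture 1].

Let $T\in\mathcal C$ have function field $\Omega$, and let $x\in X(T)\subset X(\Omega)$. Write $\alpha(x)=\sum n_iy_i$. The support of $\alpha$ is finite over $X$, and $T$ is integrally closed in $\Omega$. So each $y_i$ lies in $Y(T)$.

It remains to prove naturality in $T$. For this it suffices to show that $\alpha(xt)=\sum n_i\,y_it$ for every geometric point $t$ of $T$. The maps $x$ and $y_i$ are defined on a finite stage $T_0$ of $T$. Choose a connected smooth alteration $T_1\to T_0$. The correspondences $\alpha\circ x$ and $\sum n_iy_i$ from $T_1$ to $Y$ agree at a geometric generic point, so they are equal. Every geometric point of $T_0$ lifts to $T_1$, and the formula follows. ∎

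**Theorem 2.3.3.** *Put $E^{tr}(X)=\mathrm{Hom}(\mathbf Q[X],A)$, the complex of morphisms of presheaves on $\mathcal C$. This is a presheaf with transfers, and the product of $A$ makes it lax symmetric monoidal on $\mathrm{SmCor}$. The natural multiplicative map $A(X)\to E^{tr}(X)$ is a quasi-isomorphism for every smooth $X$.*

*Proof.* The first assertions follow from 2.3.2. For the last, we may assume $X$ connected. Put $\Gamma=\mathrm{Aut}(X^+/X)$.

Let $T\in\mathcal C$ have function field $\Omega$. Since $X^+\to X$ is integral, the lifts to $X^+$ of a morphism $T\to X$ are the same as the lifts of the associated $\Omega$-point. These exist and form one $\Gamma$-orbit, by 2.2.2. Thus $X(T)=X^+(T)/\Gamma$. The Yoneda lemma, followed by averaging, gives
$$E^{tr}(X)=A(X^+)^\Gamma=\varinjlim_YA(Y)^{\mathrm{Aut}(Y/X)},$$
where $Y$ runs over the normalizations of $X$ in finite normal extensions. By 2.2.3, $A(X)$ maps quasi-isomorphically to each term of this filtered colimit. ∎

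## 3. Cohomology of motives

### 3.1. Finiteness and comparison

**Theorem 3.1.1.** *Let $N$ be a stable $E$-module over $k$. If $H^*(\operatorname{Spec}k,N)$ is zero (resp. finite dimensional), then so is $H^*(X,N)$ for every smooth $k$-scheme $X$.*

*Proof.* Call a graded space *small* if it is zero (resp. finite dimensional). We use induction on $d=\dim X$, and may assume $X$ connected.

A proper closed subset $Z\subset X$ has a finite stratification by smooth schemes of dimension less than $d$. By the bijections of 1.3.1 and the induction hypothesis, $H^*_Z(X,N)$ is small. So, in dimension $d$, smallness is unchanged on passing to a nonempty open subset.

By de Jong's theorem, there are a connected smooth projective $Y$, nonempty open subsets $V\subset Y$ and $U\subset X$, and a finite surjection $V\to U$. The cohomology of $Y$ is small by 1.4.1, hence so is that of $V$. By 2.2.4 the cohomology of $U$ is small, hence so is that of $X$. ∎

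The case $N=E$ is **Theorem 1(1)**.

**3.1.2.** *Proof of Theorem 2.* As in 1.1.3, $E'$ is an algebra in $\mathcal D(k)$. Suppose that the image of $u$ is nonzero. It then generates $H^1(\mathbf G_m,E')$, so $E'$ is a stable $E$-module. The cone of $E\to E'$ is stable and has no cohomology on $\operatorname{Spec}k$. It vanishes by 3.1.1. The converse is clear. ∎

### 3.2. Homological realization

**3.2.1.** Let $\mathbf 1(1)$ be the Tate object, so that $\mathbf K[\mathbf G_m]=\mathbf 1\oplus\mathbf 1(1)[1]$. A cocycle representing $u$ gives a morphism of complexes $u:\mathbf 1(1)\to E$. Define a commutative monoid $\mathcal E$ in symmetric $\mathbf 1(1)$-spectra by $\mathcal E_n=E$. The symmetric groups act trivially, the product is that of $E$, and the unit maps are $u^n:\mathbf 1(n)\to E$.

The spectrum defined in [CD1, 2.1.5] is the version of this one which avoids the choice of $u$. Evaluation at $u$ is a levelwise equivalence of ring spectra from that one to ours.

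**3.2.2.** *Proof of Theorem 4.* Write $\Omega=\mathbf R\underline{\mathrm{Hom}}(\mathbf 1(1),-)$. Let $M=(M_n)$ be a fibrant $\mathcal E$-module. Each $M_n$ is an $E$-module in $\mathcal D(k)$, and the structure maps $\sigma:M_n\to\Omega M_{n+1}$ are invertible.

Multiplication by $1\in\mathcal E_1$ gives $\beta:M_n\to M_{n+1}$. Multiplication by $u$ gives $u:M_n\to\Omega M_n$. They satisfy
$$\sigma=u\circ\beta=\Omega(\beta)\circ u.$$
So $u$ has a right and a left inverse on $M_n$ for $n\geq1$. It follows that every $\beta$ is invertible, and then that $u$ is invertible on $M_0$. Thus $M_0$ is stable and $M_n\simeq M_0$ for all $n$. By 3.1.1, the functor
$$M\longmapsto\mathbf R\mathrm{Hom}_{\mathcal E}(\mathcal E,M)=\mathbf R\Gamma(\operatorname{Spec}k,M_0)$$
is conservative.

Its left adjoint is the symmetric monoidal functor $C\mapsto\mathcal E\otimes_{\mathbf K}C$. As $E\otimes C$ is stable, $\mathcal E\otimes C$ is an $\Omega$-spectrum. So the unit of the adjunction is $C\to\mathbf R\Gamma(\operatorname{Spec}k,E)\otimes C$, which is invertible by the dimension axiom. An adjunction with invertible unit and conservative right adjoint is an equivalence. ∎

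**3.2.3.** *Proof of Theorem 1(3) and (4).* Let $X$ be smooth of pure dimension $d$, and let $\mathcal E(X)$ be the free module on $X$. As in [CD1], put
$$H^q_c(X)=\mathrm{Hom}_{\mathcal E}\big(\mathcal E,\mathcal E(X)(-d)[q-2d]\big).$$
Composition pairs this space with $\mathrm{Hom}_{\mathcal E}(\mathcal E(X),\mathcal E(d)[2d-q])=H^{2d-q}(X)(d)$. By Theorem 4, the pairing identifies the second space with the dual of the first. The second is finite dimensional, so the pairing is perfect. Twisting by $p$ gives (4).

The functorialities in (3) follow by transposition.

- Pullbacks give pushforwards on $H_c^*$, in particular along open immersions.
- The Gysin maps of 1.3.4 give pullbacks along projective morphisms.
- The Künneth formula gives that for $H^*_c$.
- For a smooth closed $Z\subset X$, the bijection of 1.3.1 gives the long exact sequence relating $H^*_c(X-Z)$, $H^*_c(X)$ and $H^*_c(Z)$.

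Finally, 1.4.2 provides $\iota_X:H^q_c(X)\to H^q(X)$. It commutes with projective pullback and is bijective for projective $X$. For $X$ not of pure dimension, take the sum over its components. ∎

### 3.3. Realization of motives

**3.3.1.** Recall the construction of $DM_{gm}(k)$ [Vo, §2.1]. One takes the quotient of the homotopy category $K^b(\mathrm{SmCor})$ by the complexes $[X\times\mathbf A^1]\to[X]$ and the Mayer–Vietoris complexes. One then splits idempotents and inverts the Tate object.

*Proof of Theorem 3.* For a bounded complex $X_\bullet$ of correspondences, form the total complex
$$F(X_\bullet)=\mathrm{Hom}(\mathbf Q[X_\bullet],A).$$
By 2.3.3, this is a lax symmetric monoidal triangulated functor $K^b(\mathrm{SmCor})^{op}\to D(\mathbf K)$, with $F(X)\simeq\mathbf R\Gamma(X,E)$. Its monoidal structure maps are invertible on schemes, by the dimension and Künneth axioms, hence on all bounded complexes. It kills the two kinds of relations, and by 3.1.1 it takes values in $D^b(\mathbf K)$.

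Put $R=F^\vee$. Since $D^b(\mathbf K)$ is $\mathbf Q$-linear and idempotent complete, $R$ extends to effective motives with rational coefficients. From $M_{gm}(\mathbf G_m)=\mathbf Q\oplus\mathbf Q(1)[1]$ we get
$$R(\mathbf Q(1))=H^1(\mathbf G_m)^\vee=\mathbf K(1).$$
This object is invertible, so $R$ extends to $DM_{gm}(k)_{\mathbf Q}$, with $R(M(p))=R(M)(p)$. A symmetric monoidal functor preserves duals, which gives the remaining isomorphism. ∎

**3.3.2.** *Proof of Theorem 1(2).* The functor $R$ induces maps
$$H^q(X,\mathbf Q(p))=\mathrm{Hom}(M_{gm}(X),\mathbf Q(p)[q])\longrightarrow\mathrm{Hom}(\mathbf R\Gamma(X,E)^\vee,\mathbf K(p)[q])=H^q(X)(p).$$
On both sides, the cup product is the tensor product followed by pullback along the diagonal. So these maps are multiplicative. ∎

**Scholium 3.3.3.** Let $E$ be a mixed Weil theory over a regular base $S$. Corollary 1.4.2 gives finiteness and Poincaré duality for smooth projective $S$-schemes. Proposition 1.4.1, applied to a cone as in 3.1.2, gives the comparison theorem for them.

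The realization over $S$ is formal, as in [CD1, §2.6]. The Künneth formula extends from the generators $\mathcal E(X)$ to all compact $\mathcal E$-modules. If $M$ has a strong dual, then $M$ and $M^\vee$ are compact, so the evaluation $M\otimes M^\vee\to\mathcal E$ is a finite sum of external products. This says that the identity of $M$ factors through a finite sum of shifts of $\mathcal E$.

The localizing subcategory generated by such modules is therefore generated by the compact object $\mathcal E$, whose endomorphism complex is $\mathbf K$. So it is equivalent to $D(\mathbf K)$. Tensoring with $\mathcal E$ now gives the monoidal realization on the localizing subcategory of rational motivic spectra over $S$ generated by strongly dualizable objects.

The Chern character over a general base and the examples of [CD1, §3] are separate matters, which we do not revisit.

## References

[AHW] A. Asok, M. Hoyois, M. Wendt, *Affine representability results in $\mathbf A^1$-homotopy theory, I: vector bundles*, Duke Math. J. 166 (2017).

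[Ay1] J. Ayoub, *Les six opérations de Grothendieck et le formalisme des cycles évanescents dans le monde motivique, II*, Astérisque 315 (2007).

[Ay2] J. Ayoub, *L'algèbre de Hopf et les groupes de Galois motiviques d'un corps de caractéristique nulle, I*, J. reine angew. Math. 693 (2014).

[Ay3] J. Ayoub, *Weil cohomology theories and their motivic Hopf algebroids*, arXiv:2312.11906.

[Bou] N. Bourbaki, *Algèbre commutative*, chapitre V.

[CD1] D.-C. Cisinski, F. Déglise, *Mixed Weil cohomologies*, Adv. Math. 230 (2012), 55–130.

[CD2] D.-C. Cisinski, F. Déglise, *Triangulated categories of mixed motives*, Springer, 2019.

[De] F. Déglise, *Around the Gysin triangle II*, Doc. Math. 13 (2008).

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996), 51–93.

[EK] E. Elmanto, A. A. Khan, *Perfection in motivic homotopy theory*, Proc. London Math. Soc. 120 (2020).

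[Kh] A. A. Khan, *Descendability and descent in topological weaves*, arXiv:2607.07137.

[Lu] J. Lurie, *Higher Algebra*, 2017.

[MV] F. Morel, V. Voevodsky, *$\mathbf A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999).

[MVW] C. Mazza, V. Voevodsky, C. Weibel, *Lecture notes on motivic cohomology*, Clay Math. Monogr. 2, 2006.

[Pa] I. Panin, *Oriented cohomology theories of algebraic varieties II (after I. Panin and A. Smirnov)*, Homology Homotopy Appl. 11 (2009).

[Ri] J. Riou, Appendix B to M. Levine, Y. Yang, G. Zhao, *Algebraic elliptic cohomology theory and flops I*, Math. Ann. 375 (2019).

[SV] A. Suslin, V. Voevodsky, *Singular homology of abstract algebraic varieties*, Invent. Math. 123 (1996).

[Ve] A. Vezzani, *Effective motives with and without transfers in characteristic $p$*, Adv. Math. 306 (2017).

[Vo] V. Voevodsky, *Triangulated categories of motives over a field*, in *Cycles, transfers, and motivic homology theories*, Ann. of Math. Stud. 143, 2000.
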